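\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem*{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\di}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\A}{\hat{\mathcal A}}
\newcommand{\HH}{\hat{\mathcal H}}
\newcommand{\OO}{\hat{\mathcal D}}
\newcommand{\PP}{\hat{\mathcal P}}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\N}{\mathcal N}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}

\title{The general relativity limit of nonlinear gravitational waves\\ in conformal gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When conformal symmetry is broken at a mass scale $M_\star$, linearized gravitational waves are known to behave as in general relativity if their initial wavenumbers and frequencies are much less than $M_\star$. We study the full nonlinear vacuum equations on closed spatial slices, without symmetry or smallness assumptions, and we allow frequencies of order $M_\star$. For spatially featureless data whose Ricci tensor is $O(M_\star)$ and has normal derivative $O(M_\star^2)$, we prove that solutions exist for a time independent of $M_\star$. Their limits as $M_\star\to\infty$ solve Einstein's equations with pressureless dust of an explicit, non-positive density. The approximation holds as long as the dust solution is smooth, with a sharp error of order $1/M_\star$. Vacuum general relativity is recovered if and only if the initial Ricci tensor and its normal derivative are $o(M_\star)$ and $o(M_\star^2)$.
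\end{abstract}

\section{Introduction}

Adding the square of the Weyl tensor to the Einstein--Hilbert action improves the ultraviolet behaviour of gravity \cite{Stelle}, and it is the natural outcome of breaking a local conformal symmetry \cite{Mannheim}. The price is a fourth order field equation, which describes a spin-2 ghost of mass $M_\star$ as well as the graviton. Since general relativity agrees so well with observation, one needs to know which solutions of this equation resemble those of Einstein's theory when $M_\star$ is large.

Seahra \cite{Seahra} addressed this question for linear perturbations of flat space. He derived a Kirchhoff formula for $(\Box-M_\star^2)\Box\phi=\alpha F$, and used it to argue that general relativity is recovered when the wavenumbers and frequencies in the data obey $|\mathbf k|\ll M_\star$ and $|\omega|\ll M_\star$. This is a sufficient condition, and it does not take account of the energy carried by the waves.

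The nonlinear problem is locally well posed for fixed $M_\star$ \cite{Noakes,Morales,FHK}, but these results do not control the solution or its lifespan as $M_\star\to\infty$. Such control has been obtained when the heavy field is a scalar. Reall and Warnick \cite{RW} treated a model in flat space, and showed that heavy oscillations of finite energy modify the effective equations. LeFloch and Ma \cite{LM} recently established the global general relativity limit of $f(R)$ gravity for small, well-prepared data. For spin 2, formal averaging indicates that an oscillating massive graviton gravitates like dust \cite{Cembranos,Aoki,Marzola}, and the energy of the oscillating Weyl ghost has been estimated in cosmological perturbation theory \cite{Ivanov}. These calculations are massive analogues of the backreaction of short gravitational waves \cite{Isaacson,Burnett,HL}. We know of no rigorous version for the Weyl ghost.

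In this paper, we determine the large mass limit of the nonlinear vacuum theory. We keep the restriction of \cite{Seahra} on wavenumbers, but let the metric oscillate at frequency $M_\star$ with a time derivative of order one. The curvature is then unbounded in the limit. We prove that the metric nevertheless converges, and that its limit satisfies
\[
G_{\alpha\beta}+\Lambda g_{\alpha\beta}=\rho\,n_\alpha n_\beta,\qquad
\rho=-\frac12\lim_{M_\star\to\infty}\left(\frac{|R^{\rm tf}_{ij}|^2}{M_\star^2}+\frac{|\nabla_nR^{\rm tf}_{ij}|^2}{M_\star^4}\right).
\]
Here, $n$ is tangent to the geodesics normal to the initial slice, and ``tf'' denotes the spatial trace-free part. This gives a necessary and sufficient condition for recovering general relativity. The main difficulty is that the ghost couples directly to the Riemann tensor, so that the usual energy estimates lose either a derivative or a power of $M_\star$.

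In section \ref{sec:eqs}, we write down the evolution and constraint equations. In section \ref{sec:energy}, we derive an energy estimate that is uniform in $M_\star$. We use it in section \ref{sec:limit} to find the limit for general data, and then specialize to the recovery of general relativity. Section \ref{sec:disc} discusses the results. Two appendices deal with local existence and the construction of initial data.

\section{Nonlinear gravitational waves in conformal gravity}\label{sec:eqs}

\subsection{Field equations}

We use the Misner--Thorne--Wheeler conventions. The vacuum field equation is
\begin{equation}\label{field}
G_{\alpha\beta}+\Lambda g_{\alpha\beta}=2M_\star^{-2}B_{\alpha\beta},\qquad
B_{\alpha\beta}=\Box P_{\alpha\beta}-\nabla^\lambda\nabla_\alpha P_{\beta\lambda}+C_{\alpha\lambda\beta\nu}P^{\lambda\nu},
\end{equation}
where $P_{\alpha\beta}=\frac12(R_{\alpha\beta}-\frac16Rg_{\alpha\beta})$ and $\Lambda$ is any fixed constant.\footnote{The relative signs in $B_{\alpha\beta}$ are those that make it divergence-free. The linearization of (\ref{field}) is the non-tachyonic case $\epsilon=+1$ of \cite{Seahra}.} The trace of (\ref{field}) gives $R=4\Lambda$. Hence $S_{\alpha\beta}=R_{\alpha\beta}-\Lambda g_{\alpha\beta}$ has zero trace and divergence. Any symmetric tensor obeys
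\begin{equation}\label{ricci}
\nabla^\alpha\nabla_\lambda S_{\alpha\beta}=\nabla_\lambda\nabla^\alpha S_{\alpha\beta}+R_\lambda{}^\nu S_{\nu\beta}-R_{\lambda\alpha\beta\nu}S^{\alpha\nu}.
\end{equation}
Using this and eliminating the Weyl tensor, we find that (\ref{field}) is equivalent to $S^\alpha{}_\alpha=0$ together with
\begin{equation}\label{KG}
\Box S_{\alpha\beta}+2R_{\alpha\lambda\beta\nu}S^{\lambda\nu}-\tfrac12g_{\alpha\beta}S_{\lambda\nu}S^{\lambda\nu}=\mu^2S_{\alpha\beta},\qquad \mu^2=M_\star^2+\tfrac23\Lambda .
\end{equation}
We assume $\mu\ge1$ and write $\ep=1/\mu$.

Let $\Sigma$ be a closed orientable 3-manifold, and fix a global frame on it. We use Gaussian coordinates, $g=-dt^2+\gamma(t)$. At $t=0$ we orthonormalize the fixed frame by the Gram--Schmidt process, and we parallel transport the result $e_i$ along $e_0=\di_t$. All components refer to this frame, and a dot denotes $\di_t$ of the components. Let $D$ be the connection of $\gamma$, let $\eta_{ijl}$ be the alternating symbol, and set
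\[
k_{ij}=g(\nabla_ie_0,e_j),\qquad\theta=k_{ii},\qquad\omega_{ij}=\tfrac12\eta_{jlm}\gamma(D_ie_l,e_m).
\]
Then $[\di_t,e_i]=-k_{ij}e_j$ and $[e_i,e_j]=\omega*e$, where $*$ is any bilinear product with constant coefficients. The Gauss--Codazzi equations give $R_{ijlm}=R^\gamma_{ijlm}+k*k$ and
\begin{equation}\label{GC}
R_{0ijl}=D_lk_{ij}-D_jk_{il},\qquad R_{0i0j}=\Pi_{ij}-R_{ij},\qquad \Pi_{ij}=R^\gamma_{ij}+\theta k_{ij}-k_{il}k_{lj}.
\end{equation}
Parallel transport implies $\dot k_{ij}+k_{il}k_{lj}=-R_{0i0j}$ and $\dot\omega_{ij}+k_{il}\omega_{lj}=\eta_{jlm}D_lk_{mi}$. We also have $2G_{00}=R^\gamma+\theta^2-|k|^2$ and $R_{0i}=(\dv k-D\theta)_i$. Combining these gives
\begin{subequations}\label{geom}
\begin{align}
\dot k_{ij}+\theta k_{ij}+G^\gamma_{ij}-\tfrac12(\theta^2-|k|^2)\delta_{ij}&=R_{ij}-G_{00}\delta_{ij},\\
\dot\omega_{ij}+k_{il}\omega_{lj}-\eta_{ilm}D_lk_{mj}&=-\eta_{ijl}R_{0l}.
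\end{align}
\end{subequations}
These identities hold for any metric in Gaussian form.

Define $(\curl f)_{ij}=\eta_{ilm}e_l(f_{mj})$, so that $G^\gamma=\curl\omega+\omega*\omega$. The lefthand side of (\ref{geom}) is then $(\di_t+\A)W+W*W$, where
\[
W=(k,\omega),\qquad \A W=(\curl\omega,-\curl k).
\]
This is a symmetric hyperbolic operator. It is a version of the formulation of Fournodavlos and Smulevici \cite{FS}, with the curl structure familiar from Ashtekar's variables \cite{Ashtekar}.

\subsection{Initial data and constraints}

The initial data consists of $\gamma$, $k$ and two symmetric trace-free tensors
\begin{equation}
a_{ij}=\mu^{-1}S^{\rm tf}_{ij},\qquad b_{ij}=\mu^{-2}\dot S^{\rm tf}_{ij}.
\end{equation}
The other components of $S$ and $\dot S$ follow from the Gauss--Codazzi equations and the vanishing of the trace and divergence:
\begin{equation}\label{data}
\begin{gathered}
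S_{00}=\sigma\equiv\tfrac12(R^\gamma+\theta^2-|k|^2)-\Lambda,\qquad S_{0i}=J_i\equiv(\dv k-D\theta)_i,\\
S_{ij}=\mu a_{ij}+\tfrac13\sigma\delta_{ij},\qquad \dot S_{0\beta}=\nabla_iS_{i\beta},\qquad \dot S_{ij}=\mu^2b_{ij}+\tfrac13\dot S_{00}\delta_{ij}.
\end{gathered}
\end{equation}
Let $Y_{\alpha\lambda\beta}=\nabla_\alpha S_{\lambda\beta}-\nabla_\lambda S_{\alpha\beta}$. By (\ref{ricci}), the $0\beta$ components of (\ref{KG}) read
\[
\mu^2S_{0\beta}=\nabla_iY_{i0\beta}+R_{0\lambda\beta\nu}S^{\lambda\nu}+R_0{}^\lambda S_{\lambda\beta}-\tfrac12g_{0\beta}S_{\lambda\nu}S^{\lambda\nu}.
\]
Inserting (\ref{GC}) and (\ref{data}), we obtain four constraints:
\begin{subequations}\label{con}
\begin{align}
\mu^2\sigma&=D_iY_i-k_{ij}Y_{ij}+\Pi_{ij}S_{ij}-\tfrac12\mu^2|a|^2-\tfrac23\sigma^2,\\
\mu^2J_j&=D_iY_{ij}-k_{ij}Y_i+\Pi_{ij}J_i+(D_lk_{ij}-D_jk_{il})S_{il}-\sigma J_j,
\end{align}
\end{subequations}
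where
\begin{align*}
Y_i&\equiv Y_{i00}=\tfrac23D_i\sigma-\mu(\dv a)_i+\theta J_i-k_{il}J_l,\\
Y_{ij}&\equiv Y_{i0j}=\big(D_iJ_j-\mu k_{il}a_{lj}-\tfrac43\sigma k_{ij}\big)^{\rm tf}-\mu^2b_{ij}.
\end{align*}
Smooth data satisfying (\ref{con}) has a unique smooth development for a short time, which may depend on $\mu$ (Appendix \ref{app:local}).

We write $f=O(\mu^n)$ if $\|f\|_{C^m(\Sigma)}\le C_m\mu^n$ for every $m$, uniformly in $t$ where relevant. Nothing is implied about time derivatives. A sequence of smooth solutions of (\ref{con}) with $\mu\to\infty$ will be called \emph{spatially featureless} if
\begin{equation}\label{featureless}
\gamma,\ \gamma^{-1},\ k,\ a,\ b=O(1).
\end{equation}
In this case $\sigma,J=O(1)$ and $\dot S_{0\beta}=O(\mu)$. The $\mu^2$ terms in (\ref{con}) give
\begin{equation}\label{con0}
\sigma=k\cdot b-\tfrac12|a|^2+O(\ep),\qquad J=-\dv b+O(\ep).
\end{equation}
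It is useful to define
\begin{equation}\label{Krho}
K=k+b,\qquad\rho=-\tfrac12(|a|^2+|b|^2).
\end{equation}
Then $\tr K=\theta$, and (\ref{con0}) takes the form of the constraints of general relativity with matter at rest:
\begin{equation}\label{con1}
\Phi(\gamma,K)\equiv\Big(\tfrac12(R^\gamma+\theta^2-|K|^2),\ \dv K-D\theta\Big)=(\Lambda+\rho,\,0)+O(\ep).
\end{equation}

\section{Energy estimates uniform in the ghost mass}\label{sec:energy}

Let $\psi$ be the array of frame components of $\ep^2S_{\alpha\beta}$. Let $\Delta$ be the scalar Laplacian of $\gamma(t)$, acting on each component, and put $\HH=\mu^2-\Delta$. Equations (\ref{KG})--(\ref{geom}) take the form
\begin{subequations}\label{system}
\begin{align}
(\di_t+\A)W&=\mu^2L\psi+W*W,\\
(\di_t^2+\HH)\psi&=\psi*eW+W*\dot\psi+W*e\psi+(W*W+\mu^2\psi+\Lambda)*\psi,\label{systemb}
\end{align}
\end{subequations}
where $L$ is a constant matrix and $e$ stands for a spatial frame derivative.

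For a string of indices $I=(i_1,\dots,i_n)$, write $e_I=e_{i_1}\cdots e_{i_n}$. Let $\|\cdot\|$ be the norm of $L^2(\Sigma,\gamma(t))$, and define
\begin{gather*}
\|f\|_n^2=\sum_{|I|\le n}\|e_If\|^2,\qquad \|f\|_{\mathcal H}^2=\mu^2\|f\|^2+\sum_i\|e_if\|^2,\\
\F^2=\ep^2\|W\|_s^2+\ep^4\|W\|_{s+1}^2,\qquad
\E^2=\F^2+\|W\|_s^2+\|\dot\psi\|_s^2+\|\psi\|_{s+1}^2+\mu^2\|\psi\|_s^2 .
\end{gather*}
Finally, let $\N(t)$ be the sum of the $C^4(\Sigma)$ norms of the frame, its dual coframe, $W$, $\mu\psi$ and $\dot\psi$.

\begin{proposition}\label{prop:energy}
Let $s\ge1$ be an integer. If a smooth solution has $\N\le N$ on $[0,t_1)$, then $\E(t)\le Ce^{Ct}\E(0)$ there. The constant $C$ depends on $s$, $N$, $\Lambda$ and $\Sigma$, but not on $\mu$.
\end{proposition}

Two terms in (\ref{system}) obstruct a direct proof. Both $\mu^2L\psi$ and $\psi*eW$ are only bounded by $\mu\E$ in the norm $\|\cdot\|_s$. We remove them by two changes of variable, in the spirit of Shatah's normal forms \cite{Shatah}. Below, $\lesssim$ allows constants of the same kind as $C$, and $f\simeq h$ means $\|f-h\|\lesssim\E$.

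\subsection{Preliminary estimates}

The Gagliardo--Nirenberg inequalities hold for the derivatives $e_I$. Their proof uses only H\"older's inequality and integration by parts, and $\dv e_i$ is linear in $\omega$ and hence bounded. We therefore have the usual product estimate
\begin{equation}\label{moser}
\|(e_If)(e_{I'}h)\|\lesssim\|f\|_{L^\infty}\|h\|_n+\|f\|_n\|h\|_{L^\infty},\qquad |I|+|I'|\le n\le s+1.
\end{equation}
Fix $|I|\le s$, and put $w=e_IW$, $u=e_I\psi$ and $p=e_I\dot\psi$. The commutator of $e_I$ with $\di_t$ or $e_j$ is a sum of terms $(e_{I'}W)*e_{I''}e$ with $|I'|+|I''|=|I|-1$. Applying $e_I$ to (\ref{system}) and using (\ref{moser}), we obtain
\begin{subequations}\label{comm}
\begin{gather}
(\di_t+\A)w=\mu^2Lu+F,\qquad \|F\|+\ep^2\|F\|_1\lesssim\E,\label{comma}\\
\|\dot u-p\|_{\mathcal H}\lesssim\E,\qquad \dot p+\HH u\simeq\ep\,\mathsf a^je_jw.\label{commb}
\end{gather}
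\end{subequations}
The last term arises when all the derivatives in $e_I(\psi*eW)$ fall on $W$. Its coefficients $\mathsf a^j$ are matrices linear in $\mu\psi$. By (\ref{systemb}), they obey
\begin{equation}\label{osc}
\dot{\mathsf a}^j=\mu\mathsf b^j,\qquad\dot{\mathsf b}^j=-\mu\mathsf a^j+\mathsf r^j,
\end{equation}
where $\mathsf b^j$ is linear in $\dot\psi$, and $\mathsf a^j$, $\mathsf b^j$ and $\mathsf r^j$ are bounded in $C^2$ in terms of $N$.

The operator $\A$ is skew-adjoint up to a bounded term, and the volume form changes at the bounded rate $\theta$. The standard energy estimate for $\ep w$ and $\ep^2e_jw$ therefore gives
\begin{equation}\label{weak}
\frac{d}{dt}\F^2\lesssim\F\big(\mu\|\psi\|_s+\|\psi\|_{s+1}+\E\big)\lesssim\E^2.
\end{equation}

We denote by $\OO_n$ any spatial differential operator of order at most $n$ whose coefficients are bounded in $C^1$ in terms of $N$. We have
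\begin{equation}\label{cubic}
[\di_t,\Delta]=\OO_2,\qquad[\A,\Delta]=\OO_2,\qquad\A(\A^2-\Delta)=\OO_2.
\end{equation}
The first relation holds because the variation of $\Delta$ involves only $k$ and $Dk$. The second holds because $\Delta$ has a scalar symbol. The third holds because $\A^2-\Delta$ has principal part $-\operatorname{grad}\dv$, and the principal part of $\curl\operatorname{grad}$ vanishes.

For $n\le3$, elliptic regularity shows that $\|f\|_n$ is equivalent to $\|(1-\Delta)^{n/2}f\|$. The spectral theorem then gives
\begin{equation}\label{res}
\|\HH^{-1}f\|_{n+2}+\mu\|\HH^{-1}f\|_{n+1}+\mu^2\|\HH^{-1}f\|_n\lesssim\|f\|_n,\qquad n=0,1.
\end{equation}

\subsection{Removing the curvature coupling}

Let $z=\HH^{-1}w$ and $y=(\di_t+\A)z$. Then $\HH y=\mu^2Lu+F+\OO_2z$, so (\ref{res}) implies
\begin{equation}\label{zy}
\begin{gathered}
\mu\|z\|_1+\|z\|_2\lesssim\E,\qquad
\|z\|_1+\ep\|z\|_2+\ep^2\|z\|_3\lesssim\F,\\
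\|y\|_1+\ep\|y\|_2+\ep^2\|y\|_3\lesssim\E.
\end{gathered}
\end{equation}
We define the corrections
\begin{equation}
u_c=\ep\,\mathsf a^je_jz-\tfrac12\ep^2\,\mathsf b^je_j\A z,\qquad
p_c=-\tfrac12\ep\,\mathsf a^je_j\A z+\tfrac12\ep^2\,\mathsf b^je_j\A^2z.
\end{equation}
By (\ref{zy}), they satisfy
\begin{equation}\label{size}
\|u_c\|_{\mathcal H}+\|p_c\|\lesssim\F,\qquad\mu^2\|u_c\|\lesssim\E.
\end{equation}
Using (\ref{osc}) and $\dot z=-\A z+y$, we compute
\begin{align*}
\dot u_c-p_c&=(\OO_1+\ep^2\OO_2)z+(\ep\OO_1+\ep^2\OO_2)y,\\
\dot p_c&=-\tfrac12\ep^2\,\mathsf b^je_j\A^3z+(\OO_2+\ep^2\OO_3)z+(\ep\OO_2+\ep^2\OO_3)y,\\
\HH u_c&=\ep\,\mathsf a^je_jw+\tfrac12\ep^2\,\mathsf b^je_j\A\Delta z+(\OO_2+\ep^2\OO_3)z.
\end{align*}
In the second line, two terms $\pm\frac12\ep\,\mathsf a^je_j\A^2z$ have cancelled. When the last two lines are added, the fourth derivatives of $z$ cancel by (\ref{cubic}). Hence (\ref{zy}) yields
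\[
\|\dot u_c-p_c\|_{\mathcal H}\lesssim\E,\qquad \dot p_c+\HH u_c\simeq\ep\,\mathsf a^je_jw.
\]
Subtracting this from (\ref{commb}), we find that $\tilde u=u-u_c$ and $\tilde p=p-p_c$ obey
\begin{equation}\label{tilde}
\|\di_t\tilde u-\tilde p\|_{\mathcal H}\lesssim\E,\qquad\di_t\tilde p+\HH\tilde u\simeq0.
\end{equation}
The Klein--Gordon energy identity now gives
\begin{equation}\label{en1}
\frac d{dt}\big(\|\tilde u\|_{\mathcal H}^2+\|\tilde p\|^2\big)\lesssim\E^2.
\end{equation}

\subsection{Removing the large source}

Next, we define
\begin{equation}
w_c=L\tilde p-\A L\tilde u-(\A^2-\Delta)\HH^{-1}L\tilde p,
\end{equation}
which satisfies $\|w_c\|\lesssim\|\tilde u\|_{\mathcal H}+\|\tilde p\|$. Note that $[\di_t,\HH^{-1}]=\HH^{-1}\OO_2\HH^{-1}$. From (\ref{cubic}), (\ref{res}) and (\ref{tilde}), we get
\[
\dot w_c\simeq-\HH L\tilde u-\A L\tilde p+(\A^2-\Delta)L\tilde u,\qquad
\A w_c\simeq\A L\tilde p-\A^2L\tilde u.
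\]
The sum of the righthand sides is $-\mu^2L\tilde u$. Adding (\ref{comma}) and using (\ref{size}), we obtain
\begin{equation}\label{en2}
(\di_t+\A)(w+w_c)\simeq\mu^2Lu_c\simeq0\quad\Rightarrow\quad\frac d{dt}\|w+w_c\|^2\lesssim\E^2.
\end{equation}

Now consider the modified energy
\[
\tilde\E^2=\F^2+\sum_{|I|\le s}\big(\|\tilde u\|_{\mathcal H}^2+\|\tilde p\|^2+\|w+w_c\|^2\big).
\]
Our changes of variable are triangular: $(u_c,p_c)$ is bounded by $\F$, and $w_c$ is bounded by $(\tilde u,\tilde p)$. Hence $\E\lesssim\tilde\E\lesssim\E$, without any smallness assumption. Equations (\ref{weak}), (\ref{en1}) and (\ref{en2}) give $d\tilde\E^2/dt\lesssim\tilde\E^2$, and Proposition \ref{prop:energy} follows from Gr\"onwall's inequality. \qed

\section{Initial value problem in the large mass limit}\label{sec:limit}

\subsection{The limit for general data}

By a \emph{dust solution}, we mean a metric $\bar g=-dt^2+\bar\gamma(t)$ and a function $\bar\rho$ such that
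\begin{equation}\label{dust}
G[\bar g]+\Lambda\bar g=\bar\rho\,dt\otimes dt.
\end{equation}
The physical density is $\bar\rho/8\pi G$, and bars will denote quantities belonging to $\bar g$. By the Arzel\`a--Ascoli theorem, every spatially featureless sequence has a subsequence along which $(\gamma,K)$ converges in $C^\infty$. The following result therefore describes all possible limits.

\begin{theorem}
Consider a spatially featureless sequence of data with $(\gamma,k+b)\to(\bar\gamma_0,\bar k_0)$. Put
\[
\delta_m=\|\gamma(0)-\bar\gamma_0\|_{C^{m+4}}+\|k(0)+b(0)-\bar k_0\|_{C^{m+4}}.
\]
\begin{enumerate}
\item[(i)] For a short time, there is a unique smooth dust solution with data $(\bar\gamma_0,\bar k_0)$. Its initial density is
\begin{equation}\label{density}
\bar\rho(0)=-\tfrac12\lim_{\mu\to\infty}\big(|a(0)|^2+|b(0)|^2\big).
\end{equation}
\item[(ii)] Let $[0,T]$ be any interval on which this dust solution is smooth. For all sufficiently large $\mu$, the solution of (\ref{field}) exists on $[0,T]\times\Sigma$. For every $m$ and all $t\in[0,T]$, it satisfies
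\begin{subequations}\label{main}
\begin{gather}
\|\gamma-\bar\gamma\|_{C^m}+\|k+b-\bar k\|_{C^m}+\|\rho-\bar\rho\|_{C^m}\le C_m(\ep+\delta_m),\\
\Big\|(a+ib)(t)-e^{-i\mu t}\,e^{-\frac12\int_0^t\bar\theta\,dt'}(a+ib)(0)\Big\|_{C^m}\le C_m(\ep+\delta_m),\label{mainb}
\end{gather}
\end{subequations}
with $C_m$ independent of $\mu$.
\end{enumerate}
\end{theorem}

Equation (\ref{mainb}) says that the polarization of the ghost is parallel transported along the dust worldlines. To prove the theorem, we first work on an interval $[0,t_1)\subset[0,T]$ where $\N\le N$. We justify this assumption at the end.

\paragraph{Bounds on all spatial derivatives.}
By (\ref{data}) and (\ref{featureless}), $\E(0)$ is bounded for every $s$. Proposition \ref{prop:energy} and Sobolev's inequality then bound every frame derivative of $W$, $\mu\psi$ and $\dot\psi$ pointwise. If the frame and coframe are bounded in $C^{m-1}$, it follows that $k$ is bounded in $C^m$. The equation $\dot e_i=-k_{ij}e_j$ then bounds the frame and coframe in $C^m$. By induction, all of these fields are $O(1)$.

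Thus (\ref{featureless}), (\ref{con0}) and (\ref{con1}) hold on every slice. If $a$ and $b$ are given vanishing time components, we also have
\begin{equation}\label{psiab}
\mu\psi=a+O(\ep),\qquad\dot\psi=b+O(\ep).
\end{equation}
For fixed $\mu$, (\ref{system}) bounds all time derivatives as well. The solution therefore extends smoothly to $t_1$, and beyond it by Appendix \ref{app:local}.

\paragraph{The fast oscillation.}
We take the spatial trace-free part of (\ref{KG}). Since $S=O(\mu)$, we have $\Box S=-\ddot S-\theta\dot S+O(\mu)$. By (\ref{GC}), the only curvature components that can exceed $O(1)$ are $R_{0i0j}=O(\mu)$. In $R_{i\lambda j\nu}S^{\lambda\nu}$, they multiply $\sigma=O(1)$. So this term is also $O(\mu)$, and we obtain
\begin{equation}\label{ab}
\dot a=\mu b,\qquad\dot b=-\mu a-\theta b+O(\ep).
\end{equation}

\paragraph{The slow variables.}
Following the filtering method of Schochet \cite{Schochet}, we set
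\[
\zeta=e^{i\mu t}(a+ib),\qquad V=(e,K,\omega,\rho,\zeta).
\]
The sources in (\ref{geom}) are $\mu a_{ij}-\frac23\sigma\delta_{ij}$ and $-\eta_{ijl}J_l$. The large term $\mu a$ cancels in $\dot K=\dot k+\dot b$. We substitute $k=K-b$, and use (\ref{con0}) in the form $\sigma=K\cdot b-|b|^2-\frac12|a|^2+O(\ep)$. Up to $O(\ep)$ errors, the result is
\begin{subequations}\label{slow}
\begin{align}
\dot e_i+K_{ij}e_j&=b_{ij}e_j,\\
\dot K_{ij}+\theta K_{ij}+G^\gamma_{ij}-\tfrac12(\theta^2-|K|^2-\rho)\delta_{ij}&=\big[\tfrac13K\cdot b+\tfrac1{12}(|a|^2-|b|^2)\big]\delta_{ij},\\
\dot\omega_{ij}+K_{il}\omega_{lj}-\eta_{ilm}D_lK_{mj}&=b_{il}\omega_{lj}-\eta_{ilm}D_lb_{mj}+\eta_{ijl}(\dv b)_l,\\
\dot\rho+\theta\rho&=-\tfrac12\theta(|a|^2-|b|^2),\\
\dot\zeta+\tfrac12\theta\zeta&=\tfrac12\theta\,e^{2i\mu t}\zeta^*.
\end{align}
\end{subequations}
In particular, $\dot V=O(1)$.

The lefthand sides of (\ref{slow}) define a symmetric hyperbolic system for $V$, whose only spatial derivatives occur in $\A(K,\omega)$. A dust solution has $R_{ij}-G_{00}\delta_{ij}=-\frac12\bar\rho\,\delta_{ij}$ and $R_{0i}=0$, and its density is conserved. By (\ref{geom}), the system with zero righthand side is therefore solved by
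\[
\bar V=\Big(\bar e,\ \bar k,\ \bar\omega,\ \bar\rho,\ e^{-\frac12\int_0^t\bar\theta\,dt'}\zeta(0)\Big).
\]

Now $b=\operatorname{Im}(e^{-i\mu t}\zeta)$ and $|a|^2-|b|^2=\operatorname{Re}(e^{-2i\mu t}\zeta_{ij}\zeta_{ij})$. Hence the righthand side of (\ref{slow}) is $\sum_ne^{in\mu t}U_n$, summed over $n=\pm1,\pm2$. Each $U_n$ is a polynomial in $V$, $\zeta^*$ and their first spatial derivatives, so $U_n$ and $\dot U_n$ are $O(1)$. It follows that
\[
V'=V-\ep\sum_n\frac{e^{in\mu t}}{in}\,U_n=V+O(\ep)
\]
solves the system with a righthand side that is $O(\ep)$.

The difference $V'-\bar V$ thus obeys a linear symmetric hyperbolic system with $O(1)$ coefficients and an $O(\ep)$ source. By (\ref{con1}), its initial $H^{m+2}$ norm is at most $C_m(\ep+\delta_m)$. The standard energy estimate and Sobolev's inequality give
\begin{equation}\label{close}
\|V-\bar V\|_{C^m}\le C_m(\ep+\delta_m)\qquad\text{on }[0,t_1).
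\end{equation}
The constants depend on $N$ and $T$, but not on $\mu$ or $t_1$.

\paragraph{The time of existence.}
By (\ref{psiab}) and $k=K-b$, we have $\N\le\N'(V)+O(\ep)$. Here $\N'(V)$ is a fixed multiple of the sum of the $C^4$ norms of $V$ and of the coframe. Choose $N$ so that $\N'(\bar V)\le N-1$ on $[0,T]$ for the whole sequence. Then $\N(0)<N$ for large $\mu$. As long as $\N\le N$, the solution can be continued, and (\ref{close}) improves the bound to $\N\le N-\frac12$ for large $\mu$. By continuity, the solution exists and satisfies (\ref{close}) on all of $[0,T]$. This proves (ii).

For (i), we repeat this continuity argument with $V(t)=V(0)+O(t)$ in place of (\ref{close}). It gives solutions with $V,\dot V=O(1)$ on a short interval independent of $\mu$. A subsequence converges, and the equation for $V'$ shows that the limit solves (\ref{slow}) with zero righthand side. Since $K$ is symmetric, the first equation says that the limiting frame is parallel and that $K$ tends to the extrinsic curvature of the limit. The second equation, together with (\ref{geom}) and (\ref{con1}), then gives (\ref{dust}) and (\ref{density}). Uniqueness follows from symmetric hyperbolicity. \qed

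\subsection{When general relativity is recovered}

The density satisfies $\di_t\bar\rho=-\bar\theta\bar\rho$, so it vanishes identically exactly when it vanishes initially. By (\ref{density}), \emph{the limit is a vacuum solution of general relativity if and only if}
\begin{equation}\label{iff}
\|R^{\rm tf}_{ij}\|_{L^2}=o(M_\star)\quad\text{and}\quad\|\nabla_0R^{\rm tf}_{ij}\|_{L^2}=o(M_\star^2)\qquad\text{at }t=0.
\end{equation}
The other components of the Ricci tensor obey these bounds automatically, by (\ref{data}).

If the metric and its first three time derivatives are initially $O(1)$, both norms in (\ref{iff}) are bounded. This case is the nonlinear counterpart of the vacuum statement in \cite{Seahra}. Condition (\ref{iff}) shows that much larger curvatures are allowed. Note also that the extrinsic curvature of the limit is the limit of $k+b$, which in general differs from that of $k$.

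When $\bar\rho\not\equiv0$, the $\ep$ in (\ref{main}) cannot be improved. To see this, regard $\gamma$, $K$ and $a$ as tensors on $\Sigma$. We have $\di_t(\gamma+2\ep a)=2K+O(\ep)$ and $\di_tK=O(1)$, while (\ref{ab}) gives $a(t+\pi\ep)=-a(t)+O(\ep)$. Therefore
\[
\gamma(t)-2\gamma(t+\pi\ep)+\gamma(t+2\pi\ep)=-8\ep\,a(t)+O(\ep^2).
\]
The same combination for $\bar\gamma$ is $O(\ep^2)$. At a point where $\bar\rho\ne0$, the quantity $|a|$ is bounded away from zero at $t=0$ or at $t=\pi\ep/2$. Hence $\sup|\gamma-\bar\gamma|\ge c\,\ep$ for some $c>0$ and all large $\mu$.

\subsection{Which dust spacetimes occur}

Exact solutions of the constraints exist on both sides of the threshold (\ref{iff}). We prove the following in Appendix \ref{app:data}.

\begin{proposition}\label{prop:data}
Let $(\bar\gamma_0,\bar k_0)$ be smooth with $\Phi(\bar\gamma_0,\bar k_0)=(\Lambda+\bar\rho_0,0)$. Suppose that the formal adjoint of the linearization of $\Phi$ at this point has trivial kernel. Let $a_{ij}$ and $b_{ij}$ be any smooth symmetric trace-free matrix functions with $|a|^2+|b|^2=-2\bar\rho_0$. Then, along any sequence $\mu\to\infty$, there is for large $\mu$ a smooth solution of (\ref{con}) with these frame components of $a$ and $b$, and with $(\gamma,k+b)=(\bar\gamma_0,\bar k_0)+O(\ep)$.
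\end{proposition}

Suitable $a$ and $b$ exist whenever $\bar\rho_0<0$ or $\bar\rho_0\equiv0$. The hypothesis on the adjoint is the usual condition for linearization stability \cite{Moncrief}. It holds, for example, if $\bar k_0=0$ and $\bar\gamma_0$ has negative scalar curvature and no Killing vectors. Indeed, an element of the kernel then consists of a Killing vector and a function $f$ with $D_iD_jf-\delta_{ij}\Delta f-fR^\gamma_{ij}=0$. The trace of this equation is $2\Delta f+R^\gamma f=0$, which forces $f=0$.

As an illustration, let $\Lambda=0$ and let $(\Sigma,\gamma_H)$ be a closed hyperbolic manifold of curvature $-1$. There is a dust solution, smooth for all $t$, with
\[
\bar\gamma=A(t)^2\gamma_H,\qquad \ddot A=\frac1{2A^2},\qquad A(0)=1,\qquad \dot A(0)=0,\qquad\bar\rho=-\frac3{A^3}.
\]
We apply Proposition \ref{prop:data}, and then the theorem in both time directions. For any $T>0$ and all large $M_\star$, we obtain a vacuum solution of (\ref{field}) whose expansion $\theta$ is uniformly close to $3\dot A/A$ on $[-T,T]$. This universe contracts, bounces at a radius independent of $M_\star$, and expands again. In vacuum general relativity with $\Lambda=0$, the Raychaudhuri equation $\dot\theta=-|k|^2$ forbids such behaviour.

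\section{Discussion}\label{sec:disc}

We have found the large mass limit of the nonlinear vacuum initial value problem for all spatially featureless data. The limit is general relativity coupled to irrotational dust of non-positive density, and the dust is absent exactly when (\ref{iff}) holds.

The oscillating part of the metric is $h_{ij}=-2a_{ij}/\mu$. To leading order, the density (\ref{Krho}) can be written as
\[
\frac{\rho}{8\pi G}=-\frac{\langle\dot h_{ij}\dot h_{ij}\rangle}{32\pi G},
\]
where the brackets denote an average over one period. This is Isaacson's formula \cite{Isaacson} with the sign reversed. A ghost wave of amplitude $h\sim1/(M_\star\ell)$ thus changes the geometry by an amount of order one over a distance $\ell$, although it disappears from the linear solution as $M_\star\to\infty$. For the value $M_\star^{-1}\sim10^{-8}\,$m considered in \cite{Seahra} and $\ell\sim10^{26}\,$m, this amplitude is only $10^{-34}$. A large mass alone therefore does not ensure agreement with general relativity.

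Our proof is restricted to the vacuum theory with a non-tachyonic ghost, on closed slices and over finite times. It also stops at the first caustic of the dust. It would be interesting to include matter sources, and to learn whether collisionless matter of negative mass describes the limit after caustics form.

\appendix

\section{Local existence at fixed mass}\label{app:local}

For completeness, we give the argument of Noakes \cite{Noakes} in our variables. Treat $g$ and $S$ as independent symmetric tensors. Let $\Gamma^\alpha$ be the $g$-trace of the difference between the connection of $g$ and that of a fixed background metric. We solve (\ref{KG}) together with
\begin{equation}\label{reduced}
Z_{\alpha\beta}\equiv R_{\alpha\beta}-\Lambda g_{\alpha\beta}-S_{\alpha\beta}=\nabla_{(\alpha}\Gamma_{\beta)}.
\end{equation}
After (\ref{reduced}) is differentiated once, these form a diagonal system of quasilinear wave equations for $(g,\di g,S)$. It has a unique smooth local solution. We take the data (\ref{data}), with unit lapse and zero shift, and choose $\di_tg_{0\beta}$ so that $\Gamma=0$ at $t=0$.

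Let $\tau=S^\alpha{}_\alpha$ and $X_\beta=\nabla^\alpha S_{\alpha\beta}$. Equation (\ref{ricci}) and the Bianchi identity give
\[
\nabla^\alpha\big(\Box S_{\alpha\beta}+2R_{\alpha\lambda\beta\nu}S^{\lambda\nu}\big)=\Box X_\beta+\nabla^\lambda(R_\lambda{}^\nu S_{\nu\beta})+S^{\lambda\nu}(\nabla_\beta R_{\lambda\nu}-\nabla_\nu R_{\lambda\beta}).
\]
The trace and divergence of (\ref{KG}), and the contracted Bianchi identity, then yield
\begin{align*}
\Box\tau&=(\mu^2-2\Lambda)\tau-2Z_{\alpha\beta}S^{\alpha\beta},\\
\Box X_\beta&=(\mu^2-\Lambda)X_\beta-S_\beta{}^\lambda X_\lambda+Z*\nabla S+S*\nabla Z,\\
\Box\Gamma_\beta&=-R_\beta{}^\lambda\Gamma_\lambda+\nabla_\beta\tau-2X_\beta.
\end{align*}
Differentiating the first and third equations once, we obtain a homogeneous linear wave system for $(\tau,\nabla\tau,\Gamma,\nabla\Gamma,X)$.

At $t=0$, (\ref{data}) gives $\tau=\nabla_0\tau=X=0$. It also gives $(Z-\frac12g\tr Z)_{0\beta}=0$, which implies $\nabla_0\Gamma=0$ and hence $Z=0$. By their derivation, the constraints (\ref{con}) then state that $\nabla_0X=0$. The second time derivatives of $\tau$ and $\Gamma$ vanish by the equations above. So $\tau$ and $\Gamma$ vanish everywhere, and $g$ solves (\ref{field}).

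Since $\Sigma$ is compact, Gaussian coordinates exist for a short time. Uniqueness follows because any solution can be put in the gauge $\Gamma=0$ near $\Sigma$ by solving a wave map equation.

\section{Solution of the constraints}\label{app:data}

Here, we prove Proposition \ref{prop:data}. We hold the frame components of $a$ and $b$ fixed, and put $k=K-b$. Dividing (\ref{con}) by $\mu^2$ gives
\begin{equation}\label{conP}
(1-\ep^2\PP)(\sigma,J)=q_0+\ep q_1+\ep^2q_2,
\end{equation}
where
\[
\PP(\sigma,J)=\big(\tfrac23\Delta\sigma,\ D_iD_iJ-\tfrac13D\dv J\big),\qquad q_0=\big(k\cdot b-\tfrac12|a|^2,\ -\dv b\big).
\]
The operator $\PP$ is elliptic, self-adjoint and non-positive. The term $q_1$ collects the terms of (\ref{con}) that are linear in $a$, and contains at most two derivatives of $\gamma$ and one of $K$. The remainder $q_2$ contains at most three derivatives of $\gamma$ and two of $K$. For $r\ge5$, the quantities $q_0$, $q_1$ and $q_2$ are thus smooth, $\ep$-independent functions of $(\gamma,K)\in H^{r+2}\times H^{r+1}$. They take values in $H^{r+1}$, $H^r$ and $H^{r-1}$ respectively.

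Since $(\sigma,J)-q_0=\Phi(\gamma,K)-\Phi(\bar\gamma_0,\bar k_0)$, equation (\ref{conP}) is equivalent to
\begin{equation}\label{fixed}
\Phi(\gamma,K)-\Phi(\bar\gamma_0,\bar k_0)=\ep\,(1-\ep^2\PP)^{-1}\big(q_1+\ep q_2+\ep\PP q_0\big).
\end{equation}
For $\gamma=\bar\gamma_0$, the spectral theorem bounds $\ep^l(1-\ep^2\PP)^{-1}:H^n\to H^{n+l}$ uniformly in $\ep$ for $l=0,1,2$. For $n=r-1$ and $n=r$, a Neumann series extends these bounds to an $H^{r+2}$ neighbourhood of $\bar\gamma_0$, with uniformly Lipschitz dependence on $\gamma$. Near $(\bar\gamma_0,\bar k_0)$, the righthand side of (\ref{fixed}) therefore has $H^r$ norm and Lipschitz constant at most $C_r\ep$.

We now use the conformal method with a finite dimensional correction, as in \cite{CS}:
\[
\gamma=e^{2\varphi}\bar\gamma_0+h,\qquad K=\bar k_0+(\mathcal L_\xi\bar\gamma_0)^{\rm tf}+\kappa.
\]
The linearization of $\Phi$ with respect to $(\varphi,\xi)$ is a second order elliptic operator. Its kernel and cokernel are finite dimensional and smooth. We take $(\varphi,\xi)\in H^{r+2}$ to be $L^2$-orthogonal to the kernel. By hypothesis, no nonzero element of the cokernel is orthogonal to the images of all smooth pairs $(h,\kappa)$. We can therefore restrict $(h,\kappa)$ to a finite dimensional space of smooth tensors whose image projects isomorphically onto the cokernel.

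With these choices, the linearization of the lefthand side of (\ref{fixed}) is an isomorphism onto $H^r$ for every $r\ge5$. For $\ep$ below a threshold depending on $r$, the contraction mapping theorem gives a locally unique solution of norm at most $C_r\ep$. By uniqueness, it coincides for small $\ep$ with the solution for $r=5$.

Finally, for fixed $\ep$, (\ref{conP}) is a quasilinear fourth order system for $(\varphi,\xi)$. Its principal symbol is the product of those of $\PP$ and of the linearized $\Phi$, so it is elliptic. The $r=5$ solution is therefore smooth. For each $r$, all but finitely many members of the sequence obey the bound $C_r\ep$. Hence $(\gamma,K)=(\bar\gamma_0,\bar k_0)+O(\ep)$, as claimed. \qed

\end{document}
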